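\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Surgery, a Hardy inequality and Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} 35P15, 58J50, 26D10.}

\begin{abstract}
We give a short proof of Hong's theorem that the Steklov eigenvalues of a
compact Riemannian manifold with boundary are continuous under surgeries of
codimension at least two. One integration by parts gives a Hardy inequality
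with a boundary term, uniformly in the radius of the removed tube. The theorem
then follows from the min-max principle and an explicit cut-off function. We
take no limits of eigenfunctions and use no elliptic estimates. The core of
the tube may meet the boundary at any nonzero angle.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the effect on the Steklov spectrum of drilling a thin tube
out of a compact $n$-dimensional manifold $\Omega$. The question comes from
shape optimization for the normalized eigenvalues
$\bar\sigma_j(\Omega)=\sigma_j(\Omega)|\partial\Omega|^{1/(n-1)}$.
Weinstock \cite{W} proved that the disc has the largest $\bar\sigma_1$ of all
simply connected planar domains. Fraser and Schoen \cite{FS} found that the
corresponding statement for contractible domains is false when $n\geq3$. Their
main step was to show that $\bar\sigma_1$ barely moves when a thin tube about
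a curve is removed. Hong \cite{H} extended this to all eigenvalues, and to
tubes about submanifolds of any codimension at least two.

Our purpose is to give a simpler proof of Hong's theorem. Throughout,
$(\Omega,g)$ is a smooth compact connected Riemannian $n$-manifold with
nonempty boundary. We fix a smooth compact embedded $m$-dimensional
submanifold $\Sigma$ with $\partial\Sigma=\Sigma\cap\partial\Omega$, transverse
to $\partial\Omega$, and write $\Omega_\delta$ for the set of points at
distance at least $\delta$ from $\Sigma$.

\begin{theorem}\label{main}
Suppose that $n-m\geq2$. Then for every $j\geq0$,
\[
 \sigma_j(\Omega_\delta)\to\sigma_j(\Omega)
 \quad\text{and}\quad
 \bar\sigma_j(\Omega_\delta)\to\bar\sigma_j(\Omega)
 \qquad\text{as }\delta\to0^+.
\]
\end{theorem}

When $\Sigma$ meets $\partial\Omega$ orthogonally, this is
\cite[Theorem 1.1]{H}. The proof given there, which is the only one we know
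for general $m$ and $j$, follows the plan of \cite{FS}. It begins with three
non-concentration estimates, obtained by harmonic replacement in the normal
slices and a further argument near $\partial\Sigma$. Schauder estimates then
give limits of eigenfunctions away from $\Sigma$. One removes the
singularities of these limits, checks that they are still orthonormal, and
identifies their eigenvalues by induction on $j$. There are also general
stability theorems for the Steklov problem, based on $L^\infty$ bounds for
eigenfunctions \cite{BGT} or on convergence of measures in dual Sobolev spaces
\cite{GKL}. We use none of these results.

Instead we compare Rayleigh quotients directly. Restricting functions from
$\Omega$ to $\Omega_\delta$ gives the upper bound for
$\sigma_j(\Omega_\delta)$. Multiplying functions on $\Omega_\delta$ by
\[
 1-\frac{\ln\ln(1/r)}{\ln\ln(1/\delta)},\qquad r=d(\cdot,\Sigma),
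\]
and extending them by zero gives the lower bound. All the errors caused by this
multiplication, as well as the area of the tube, are controlled by one
inequality, Lemma \ref{hardy}, which is an application of the divergence
theorem.

The ingredients have a long history. The logarithmic Hardy inequality in the
plane goes back to Leray \cite{L}. For versions with the distance to a
submanifold, and for their proof by vector fields, see Barbatis, Filippas and
Tertikas \cite{BFT}. Hardy inequalities with a boundary term appear in
\cite{KL}, and one on perforated balls in \cite[Lemma 5.3]{FLO}. The idea of
deducing convergence of eigenvalues from a Hardy inequality was used by Davies
for the Dirichlet problem; see \cite{D}. Doubly logarithmic cut-off functions
are a standard device, and our upper bound is the usual semicontinuity argument
(compare \cite[Proposition 1.1]{K}). What we add is the observation that a
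slightly tilted Hardy vector field has flux of the favourable sign through
both the tube and the original boundary, and that this suffices for Theorem
\ref{main}.

For completeness we recall the application which motivated the theorem.

\begin{corollary}[cf.\ \cite{FS}, {\cite[Corollary 1.2]{H}}]\label{ball}
Given $n\geq3$ and $J\geq1$, some contractible Lipschitz domain
$\Omega^*\subset\mathbb R^n$ satisfies
$\bar\sigma_j(\Omega^*)>\bar\sigma_j(\mathbb B^n)$ for $1\leq j\leq J$.
\end{corollary}

Section \ref{surgery} collects the standard facts we need and proves Theorem
\ref{main}. Section \ref{shape} deduces Corollary \ref{ball}.

\section{Convergence of Steklov eigenvalues under surgery}\label{surgery}

We write $\|\cdot\|_A$ for the $L^2$ norm on a domain or hypersurface $A$. On
a compact Lipschitz domain $D\subset\Omega$ with outer unit normal $\nu$, the
Steklov problem
\[
 \Delta u=0\ \text{ in }D,\qquad \partial_\nu u=\sigma u\ \text{ on }\partial D
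\]
has eigenvalues $0=\sigma_0(D)\leq\sigma_1(D)\leq\cdots$, given by
\begin{equation}\label{minmax}
 \sigma_j(D)=\min_E\ \max\big\{\|\nabla u\|_D^2:\ u\in E,\
 \|u\|_{\partial D}=1\big\}.
\end{equation}
Here $E$ ranges over the $(j+1)$-dimensional subspaces of $H^1(D)$ on which the
trace is injective. We also use the trace and Friedrichs inequalities, but only
on the fixed manifold $\Omega$: for $v\in H^1(\Omega)$,
\begin{equation}\label{standard}
 \|v\|_{\partial\Omega}\leq C\|v\|_{H^1(\Omega)},\qquad
 \|v\|_\Omega\leq C\big(\|\nabla v\|_\Omega+\|v\|_{\partial\Omega}\big).
\end{equation}
The letters $c$ and $C$ denote positive constants which may change from line
to line. They never depend on $\delta$ or on the function being estimated.

\begin{definition}
Let $r=d(\cdot,\Sigma)$, and set
\[
 L_\delta=\{r<\delta\},\qquad T_\delta=\{r=\delta\},\qquad
 \Omega_\delta=\{r\geq\delta\}.
\]
Following \cite{H}, we say that $\Omega_\delta$ arises from $\Omega$ by a
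{\it surgery of codimension $n-m$}.
\end{definition}

Scaling $g$ only multiplies $\delta$ and the eigenvalues by fixed factors, so
we assume from now on that $r\leq1/e$ on $\Omega$.

Our first lemma provides a vector field that points into $\Omega_\delta$ along
its whole boundary near $\Sigma$. In the flat model
$\Omega_\delta=\{(x,y):x_1\geq0,\ |y|\geq\delta\}$ this is evident: add a
positive multiple of $\partial/\partial x_1$ to the radial field $y/|y|$. We
give the details in general because $r$ need not be smooth near
$\partial\Sigma$.

\begin{lemma}\label{chart}
Each $p\in\Sigma$ has a neighbourhood $U$ in $\Omega$ with coordinates
$(x,y)\in\mathbb R^m\times\mathbb R^{n-m}$ in which the following hold, where
$\rho=|y|$.
\begin{enumerate}
\item[(i)] The metric $g$ is uniformly equivalent to the Euclidean metric,
$\rho\leq1/e$, and $c\rho\leq r\leq C\rho$.
\item[(ii)] For every $\delta>0$, $\Omega_\delta$ has Lipschitz boundary in
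$U$. There is a vector $a\in\mathbb R^m$ with $|a|\leq1$, independent of
$\delta$, such that the field $V=(a,y/\rho)$ and the Euclidean outer normal
$\nu$ satisfy $V\cdot\nu\leq-c$ a.e.\ on $\partial\Omega_\delta\cap U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By transversality there is a chart centred at $p$ in which $\Sigma=\{y=0\}$ and
whose image $B$ is a ball if $p\notin\partial\Omega$, or the half
$\{x_1\geq0\}$ of a ball if $p\in\partial\Omega$. Since $g$ is smooth, for
small $B$ we have
\[
 |\xi|_{g(z')}\leq e^{K|z-z'|}\,|\xi|_{g(z)}\quad
 (z,z'\in B,\ \xi\in\mathbb R^n),
 \qquad\text{with } K\diam B\leq\tfrac12 .
\]
Let $U$ be a concentric ball or half-ball, so small that $\rho\leq1/e$ on $U$
and shortest paths from points of $U$ to $\Sigma$ stay in $B$. Then (i) holds.

Let $(x,y)\in U$ and $0<t<1$. The homothety with centre $(x,0)$ and ratio $t$
maps each of the convex sets $B$ and $B\cap\Sigma$ into itself. It moves points
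by at most $(1-t)\diam B$, so it multiplies $g$-lengths by at most
$te^{(1-t)/2}\leq\sqrt t$. Applying it to a shortest path from $(x,y)$ to
$\Sigma$ gives $r(x,ty)\leq\sqrt t\,r(x,y)$. Letting $t\to1$, we see that the
Lipschitz function $r$ satisfies
\begin{equation}\label{radial}
 \partial_\rho r\geq\frac r{2\rho}\geq c\qquad\text{a.e.\ in }U.
\end{equation}

If $p\notin\partial\Omega$, put $a=0$ and $h=r-\delta$. If
$p\in\partial\Omega$, extend $r$ evenly across $x_1=0$, and put
$h=\min\{r-\delta,x_1\}$ and $a=(a_1,0,\dots,0)$ with $a_1>0$ small. In both
cases $\Omega_\delta\cap U=\{h\geq0\}$, and by \eqref{radial} we have
$V\cdot\nabla h\geq c_1$ and $|\nabla h|\leq C_1$ a.e., with $c_1,C_1>0$
independent of $\delta$. Let $h(z)=0$. As $V$ is continuous at $z$, near $z$
the function $h$ increases strictly in every direction $V(z)+\xi$ with
$|\xi|\leq c_2:=c_1/(2C_1)$. Thus near $z$ the set $\{h\geq0\}$ is the region
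above a Lipschitz graph, and $(V(z)+\xi)\cdot\nu(z)\leq0$ whenever $\nu(z)$
exists. The choice $\xi=c_2\nu(z)$ gives (ii).
\end{proof}

Finitely many such $U$ cover $\Sigma$. Hence for small $\delta$ the set
$\Omega_\delta$ is a Lipschitz domain, with boundary
$T_\delta\cup(\partial\Omega\setminus L_\delta)$. The main estimate involves
the weight
\[
 w(t)=\frac1{t\ln(1/t)}=-\frac{d}{dt}\ln\ln\frac1t,\qquad 0<t\leq 1/e .
\]

\begin{lemma}\label{hardy}
Suppose that $n-m\geq2$. For all small $\delta$ and all
$u\in H^1(\Omega_\delta)$,
\[
 \int_{\Omega_\delta}w(r)^2u^2+\int_{\partial\Omega_\delta}w(r)\,u^2
 \leq C\|u\|_{H^1(\Omega_\delta)}^2 .
\]
\end{lemma}

\begin{proof}
Using a fixed finite partition of unity, we may assume that $u$ is supported
either in a fixed compact subset of $\Omega\setminus\Sigma$ or in one of the
sets $U$. In the first case $w(r)\leq C$ on the support, $u$ extends by zero to
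$\Omega$, and the trace inequality in \eqref{standard} gives the result.

In the second case, Lemma \ref{chart}(i) allows us to use the Euclidean metric
and to replace $w(r)$ by the comparable weight $w=w(\rho)$. Since
$w'=w^2-w/\rho$ and $w$ does not depend on $x$,
\[
 \Div(wV)=w'+(n-m-1)\frac w\rho=w^2+(n-m-2)\frac w\rho\geq w^2 .
\]
Apply the divergence theorem to $u^2wV$ on $\Omega_\delta$. As
$V\cdot\nu\leq-c$ and $|V|\leq2$, we get
\[
 \int_{\Omega_\delta}w^2u^2+c\int_{\partial\Omega_\delta}wu^2
 \leq-2\int_{\Omega_\delta}wu\,V\cdot\nabla u
 \leq\frac12\int_{\Omega_\delta}w^2u^2+8\int_{\Omega_\delta}|\nabla u|^2 .
\]
These integrals are finite, because $\rho\geq c\delta$ on
$\Omega_\delta\cap U$. Moving the first term on the right to the left finishes
the proof.
\end{proof}

We are ready to prove the theorem.

\begin{mainthm}
Suppose that $n-m\geq2$. Then $\sigma_j(\Omega_\delta)\to\sigma_j(\Omega)$ and
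$\bar\sigma_j(\Omega_\delta)\to\bar\sigma_j(\Omega)$ as $\delta\to0^+$, for
every $j\geq0$.
\end{mainthm}

\begin{proof}
Lemma \ref{hardy} with $u=1$ gives $|T_\delta|\leq C\delta\ln(1/\delta)$, and
the sets $\partial\Omega\cap L_\delta$ decrease to $\partial\Sigma$, which has
measure zero in $\partial\Omega$. So
$|\partial\Omega_\delta|\to|\partial\Omega|$, and it is enough to treat
$\sigma_j$. We fix $j$ and allow constants to depend on it.

\begin{claim}\label{upper}
$\limsup_{\delta\to0}\sigma_j(\Omega_\delta)\leq\sigma_j(\Omega)$.
\end{claim}

\begin{proof}
Let $E$ attain the minimum in \eqref{minmax} for $\Omega$, and let
$\phi_0,\dots,\phi_j$ be an $L^2(\partial\Omega)$-orthonormal basis of $E$.
Then $\eta:=\sum_i\|\phi_i\|^2_{\partial\Omega\cap L_\delta}$ tends to zero
with $\delta$. For $u\in E$ we have
\[
 \|u\|^2_{\partial\Omega_\delta}\geq(1-\eta)\|u\|^2_{\partial\Omega},\qquad
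 \|\nabla u\|^2_{\Omega_\delta}\leq\sigma_j(\Omega)\|u\|^2_{\partial\Omega},
\]
the first by the Cauchy--Schwarz inequality. Using the restriction of $E$ to
$\Omega_\delta$ in \eqref{minmax} gives
$\sigma_j(\Omega_\delta)\leq\sigma_j(\Omega)/(1-\eta)$.
\end{proof}

\begin{claim}\label{lower}
$\liminf_{\delta\to0}\sigma_j(\Omega_\delta)\geq\sigma_j(\Omega)$.
\end{claim}

\begin{proof}
Put $\varepsilon=1/\ln\ln(1/\delta)$, and define a Lipschitz function
$\varphi:\Omega\to[0,1]$ by
\[
 \varphi=1-\varepsilon\ln\ln(1/r)\ \text{ on }\Omega_\delta,\qquad
 \varphi=0\ \text{ on }L_\delta .
\]
With $\ell=\ln(1/r)\geq1$ we have $(\ln\ell)^2\leq\ell\leq e^\ell/\ell=w(r)$.
Hence on $\Omega_\delta$,
\[
 |\nabla\varphi|\leq\varepsilon w(r),\qquad
 (1-\varphi)^2\leq\varepsilon^2w(r)\leq\varepsilon^2w(r)^2 ,
\]
and Lemma \ref{hardy} shows that every $u\in H^1(\Omega_\delta)$ satisfies
\begin{equation}\label{errors}
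 \|u\nabla\varphi\|_{\Omega_\delta}+\|u-\varphi u\|_{\Omega_\delta}
 +\|u-\varphi u\|_{\partial\Omega_\delta}
 \leq C\varepsilon\|u\|_{H^1(\Omega_\delta)} .
\end{equation}
Since $\varphi$ vanishes on $T_\delta$, the function $\varphi u$, extended by
zero, belongs to $H^1(\Omega)$, and
$\|\varphi u\|_{\partial\Omega}=\|\varphi u\|_{\partial\Omega_\delta}$.

Now let $E$ attain the minimum in \eqref{minmax} for $\Omega_\delta$. Take
$u\in E$ with $\|u\|_{\partial\Omega_\delta}=1$, and write
$N=\|u\|_{H^1(\Omega_\delta)}$ and $s=\sigma_j(\Omega_\delta)^{1/2}$. Then
$\|\nabla u\|_{\Omega_\delta}\leq s$, and $s\leq C$ by Claim \ref{upper}. From
\eqref{errors} and $0\leq\varphi\leq1$,
\begin{equation}\label{compare}
 \|\nabla(\varphi u)\|_\Omega\leq s+C\varepsilon N,\qquad
 1-C\varepsilon N\leq\|\varphi u\|_{\partial\Omega}\leq1 .
\end{equation}
By \eqref{errors}, and then by the Friedrichs inequality in \eqref{standard}
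together with \eqref{compare},
\[
 N\leq s+\|\varphi u\|_\Omega+C\varepsilon N\leq C+C\varepsilon N .
\]
So $N\leq C$ once $\delta$ is small. Then \eqref{compare} gives
$\|\varphi u\|_{\partial\Omega}\geq1-C\varepsilon>0$, so $\varphi E$ is a
$(j+1)$-dimensional subspace of $H^1(\Omega)$ on which the trace is injective.
Using it in \eqref{minmax}, we conclude from \eqref{compare} that
\[
 \sigma_j(\Omega)^{1/2}\leq
 \frac{\sigma_j(\Omega_\delta)^{1/2}+C\varepsilon}{1-C\varepsilon}.
\]
The claim follows, since $\varepsilon\to0$ as $\delta\to0$.
\end{proof}

The two claims prove the theorem.
\end{proof}

\begin{remark}\label{ambient}
If $\Omega$ is a smooth domain in a larger manifold, one may prefer to define
$r$ as the ambient distance to $\Sigma$, or, as in \cite{FS}, to a compact
smooth prolongation of $\Sigma$ outside $\Omega$. The proof is the same. In
Lemma \ref{chart} one takes $B$ to be a full ball, in which $\Sigma$ or its
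prolongation is still a convex subset of $\{y=0\}$, and leaves $U$ as it is.
\end{remark}

\section{An application to shape optimization in $\mathbb R^n$}\label{shape}

The following deduction is the one in \cite{FS} and \cite{H}. It relies on an
explicit computation for the shells $A_\tau=\{z\in\mathbb R^n:\tau\leq|z|\leq1\}$
\cite[Proposition 3.1]{FS}: given $n\geq3$ and $j\geq1$, one has
$\bar\sigma_j(A_\tau)>\bar\sigma_j(\mathbb B^n)$ for all sufficiently small
$\tau>0$.

\begin{proof}[Proof of Corollary \ref{ball}]
Fix $\tau$ such that this inequality holds for $1\leq j\leq J$. For
$0<\delta<\tau$ let
\[
 A_{\tau,\delta}=A_\tau\setminus\{(z_1,z'):\ z_1>0,\ |z'|<\delta\}.
\]
Each sphere $|z|=t$ with $\tau\leq t\leq1$ meets $A_{\tau,\delta}$ in a closed
cap centred on the negative $z_1$-axis, whose angle depends continuously on
$t$. So $A_{\tau,\delta}$ is homeomorphic to the product of an interval and a
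disc, and is contractible. It arises from $A_\tau$ by a surgery along a radial
segment, in the sense of Remark \ref{ambient}, and the codimension is
$n-1\geq2$. By Theorem \ref{main},
$\bar\sigma_j(A_{\tau,\delta})\to\bar\sigma_j(A_\tau)$ as $\delta\to0$. We may
therefore take $\Omega^*=A_{\tau,\delta}$ with $\delta$ small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFT} G. Barbatis, S. Filippas and A. Tertikas, {\it A unified approach
to improved $L^p$ Hardy inequalities with best constants}, Trans. Amer. Math.
Soc. 356 (2004), 2169--2196.

\bibitem{BGT} D. Bucur, A. Giacomini and P. Trebeschi, {\it $L^\infty$ bounds
of Steklov eigenfunctions and spectrum stability under domain variation},
J. Differential Equations 269 (2020), 11461--11491.

\bibitem{D} E. B. Davies, {\it A review of Hardy inequalities},
arXiv:math/9809159.

\bibitem{FLO} V. Felli, L. Liverani and R. Ognibene, {\it Quantitative spectral
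stability for the Neumann Laplacian in domains with small holes},
arXiv:2311.05999.

\bibitem{FS} A. Fraser and R. Schoen, {\it Shape optimization for the Steklov
problem in higher dimensions}, Adv. Math. 348 (2019), 146--162.

\bibitem{GKL} A. Girouard, M. Karpukhin and J. Lagac\'e, {\it Continuity of
eigenvalues and shape optimisation for Laplace and Steklov problems}, Geom.
Funct. Anal. 31 (2021), 513--561.

\bibitem{H} H. Hong, {\it Higher dimensional surgery and Steklov eigenvalues},
arXiv:2007.06734.

\bibitem{K} G. Kokarev, {\it Variational aspects of Laplace eigenvalues on
Riemannian surfaces}, Adv. Math. 258 (2014), 191--239.

\bibitem{KL} H. Kova\v{r}\'{\i}k and A. Laptev, {\it Hardy inequalities for
Robin Laplacians}, J. Funct. Anal. 262 (2012), 4972--4985.

\bibitem{L} J. Leray, {\it \'Etude de diverses \'equations int\'egrales non
lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique}, J. Math.
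Pures Appl. 12 (1933), 1--82.

\bibitem{W} R. Weinstock, {\it Inequalities for a classical eigenvalue
problem}, J. Rational Mech. Anal. 3 (1954), 745--753.

\end{thebibliography}
\end{document}
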